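# The exact worst-case survival probability on metric measure Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariano and Wang proved that volume doubling with exponent $\alpha$ and a sub-Gaussian heat kernel bound imply $\mathbb P_x(\tau_D>t)\le C(1+\lambda t)^{d'}e^{-\lambda t}$, where $\lambda=\lambda(D)$ and $d'\ge\alpha/2$. We replace $d'$ by $\alpha/4$, whatever the walk dimension. More precisely, we bound the prefactor by an explicit volume ratio. On geodesic spaces with two-sided heat kernel bounds, this ratio is attained up to a constant for every starting point, every $\lambda$ and every $t$. It is attained by open sets when points are polar, and by killing potentials in general. The power $\alpha/4$ is also attained by an open subset of the Sierpiński gasket. The results extend to stable-like processes.

## 1. Introduction

### Setting

Let $(M,d)$ be a locally compact separable metric space with a Radon measure $\mu$ such that $0<V(x,r):=\mu(B(x,r))<\infty$. Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on $L^2(\mu)$, with Hunt process $X$ and heat kernel $p_t$. We always assume
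$$V(x,R)\le C(R/r)^\alpha V(x,r),\qquad 0<r\le R. \tag{VD}$$
Fix an increasing bijection $F$ of $(0,\infty)$ with $C^{-1}(R/r)^\beta\le F(R)/F(r)\le C(R/r)^{\beta'}$ for $r\le R$, where $0<\beta\le\beta'$. Put $\mathcal R=F^{-1}$.

For a nonempty open set $D$ and a bounded Borel function $W\ge0$, let
$$P_t^{D,W}f(x)=\mathbb E_x\big[f(X_t)e^{-\int_0^tW(X_u)du};\ t<\tau_D\big].$$
Let $\lambda(D,W)$ be the bottom of the spectrum of the form $\mathcal E(f)+\int Wf^2d\mu$ on $\mathcal F(D)$. We omit $W$ when it vanishes, so $P^D_t1(x)=\mathbb P_x(\tau_D>t)$.

### Previous results

Mariano and Wang [MW1, Theorem 3.1 and Corollary 3.2] consider local forms satisfying
$$p_t(x,y)\le \frac{C}{V(x,\mathcal R(t))}\exp\Big(-\frac t2\,\Phi\Big(\frac{c\,d(x,y)}t\Big)\Big),\qquad \Phi(s)=\sup_{\rho>0}\Big(\frac s\rho-\frac1{F(\rho)}\Big). \tag{UE}$$
They prove that, outside a properly exceptional set,
$$\mathbb P_x(\tau_D>t)\le C(1+\lambda(D)t)^{d'}e^{-\lambda(D)t},\qquad d'=\frac{\alpha\max(\beta'-1,1)}{\beta}\ \ge\ \frac\alpha2 .$$

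Under Gaussian bounds in $\mathbb R^n$, Ouhabaz [O1] obtained the prefactor $(t\log t)^{n/4}$, with a version for manifolds in [O2]. Vogt [V] removed the logarithm in $\mathbb R^n$. Examples of polynomial growth for Schrödinger semigroups are due to Simon [S] and Davies–Simon [DS]. Vogt [V, Remark 1.2] left the sharpness of $n/4$ open for $n\ne4$.

For jump processes on metric measure spaces, the bounds in [MW2, CY] lose a constant factor in the exponential rate. For the $\gamma$-stable process in $\mathbb R^n$, Kwaśnicki, Mariano, Panzo and Wang [KMPW] prove the prefactor $(1+t)^{n/(2\gamma)+n/2}$. They also announce two results for $0<\gamma\le2$, with proofs deferred to a forthcoming paper:

- the upper bound with prefactor $(1+\lambda t)^{n/(2\gamma)}$;
- for each $0<a<n/(2\gamma)$, a potential on $\mathbb R^n$ whose prefactor is at least $ct^a$.

They say that the upper bound extends to metric measure spaces, but do not state that extension.

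### Results

For $\gamma>0$ put
$$q_r(x,y)=\frac1{V(x,r+d(x,y))}\Big(1+\frac{d(x,y)}r\Big)^{-\gamma}.$$
Our hypothesis is
$$p_t(x,y)\le C\,q_{\mathcal R(t)}(x,y)\quad\text{for all $t>0$ and a.e. } x,y. \tag{U$_\gamma$}$$
Since $t\Phi(s/t)\ge s/\mathcal R(t)-1$, conditions (VD) and (UE) imply (U$_\gamma$) for every $\gamma$. For $F(r)=r^\gamma$, (U$_\gamma$) is the usual stable-like upper bound.

For $T\ge1$ let
$$\ell(T)=T^{1/2}\ \ (\gamma>2),\qquad \ell(T)=(T\log (eT))^{1/2}\ \ (\gamma=2),\qquad \ell(T)=T^{1/\gamma}\ \ (\gamma<2),$$
and define
$$\Theta(x,\lambda,t)=\left(\frac{V\big(x,\ r\,\ell(1+\lambda t)\big)}{V(x,r)}\right)^{1/2},\qquad r=\mathcal R(1/\lambda).$$
Constants $c,C$ are *structural*: they depend only on the constants in the hypotheses.

**Theorem 1 (upper bound).** Assume (VD) and (U$_\gamma$). There is a properly exceptional set $\mathcal N$ such that, whenever $\lambda=\lambda(D,W)>0$,
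$$P_t^{D,W}1(x)\le C\,\Theta(x,\lambda,t)\,e^{-\lambda t}\qquad(x\in D\setminus\mathcal N,\ t>0).$$
In particular, under the hypotheses of [MW1], for all $\epsilon\in(0,1)$,
$$\sup_{x\in D\setminus\mathcal N}\mathbb P_x(\tau_D>t)\le C(1+\lambda t)^{\alpha/4}e^{-\lambda t}\le C'\epsilon^{-\alpha/4}e^{-(1-\epsilon)\lambda t}.$$

For the lower bound we assume the following.

**(H)** The space $M$ is unbounded and geodesic, with compact closed balls. The process $X$ is conservative, and $p_t$ is a symmetric transition density satisfying the Chapman–Kolmogorov equation and (U$_\gamma$) everywhere, with $\gamma\ne2$. For some $c_0>0$ we have $p_t(x,y)\ge c_0q_{\mathcal R(t)}(x,y)$ whenever $d(x,y)\le c_0\mathcal R(t)$. If $\gamma<2$, this lower bound holds for all $x,y$.

**Theorem 2 (matching lower bound).** Assume (VD) and (H). Let $o\in M$, $\lambda>0$, $t>0$ and $r=\mathcal R(1/\lambda)$. There is a pair $(D,W)$ with $0\le W\le C\lambda$ and $\lambda(D,W)=\lambda$ such that
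$$P_{t'}^{D,W}1(x)\ge c\,\Theta(o,\lambda,t)\,e^{-\lambda t'}\qquad(x\in B(o,cr),\ t'\ge t).$$
The set $D$ lies in a ball about $o$ whose radius does not depend on $o$. If points are polar, one can take $W=0$ and $D$ a ball with finitely many closed balls removed.

Under (H) one can take $\mathcal N=\emptyset$ in Theorem 1. So when points are polar,
$$\boxed{\ \sup\{\mathbb P_x(\tau_D>t):\ D\ni x\text{ open},\ \lambda(D)=\lambda\}\ \asymp\ \Theta(x,\lambda,t)\,e^{-\lambda t}\ }$$
uniformly in $x,\lambda,t$. This covers complete noncompact manifolds of dimension at least two with $\mathrm{Ric}\ge0$, Carnot groups other than $\mathbb R$, and isotropic $\gamma$-stable processes in $\mathbb R^n$ with $n\ge\gamma$.

**Corollary 3.** Assume (H) with $\gamma>2$, that $X$ is a diffusion, and that $V(x,r)\asymp r^\alpha$. Then there is a single pair $(D,W)$ with $\lambda(D,W)=1$, and with $W=0$ if points are polar, such that
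$$\|P_t^{D,W}\|_{\infty\to\infty}\asymp(1+t)^{\alpha/4}e^{-t}\qquad\text{for all }t>0.$$

Thus Vogt's bound is attained in every dimension, and by a Dirichlet Laplacian when $n\ge2$.

Spaces as in Corollary 3 with two-sided sub-Gaussian bounds exist for all $2\le\beta\le\alpha+1$ [M]. Adding $W$ to the form preserves the hypotheses of [MW1]. Hence $\alpha/4$ is the optimal exponent in their theorem for every such pair $(\alpha,\beta)$.

Polarity cannot simply be dropped when $W=0$, because Brownian motion on $\mathbb R$ has a bounded prefactor. It is not necessary either.

**Theorem 4.** For Brownian motion on the unbounded Sierpiński gasket, where $\alpha=\log3/\log2$, there is an open set $D$ with $\lambda(D)>0$ and
$$\operatorname*{ess\,sup}_{x\in D}\mathbb P_x(\tau_D>t)\asymp(1+t)^{\alpha/4}e^{-\lambda(D)t}\qquad\text{for all }t>0.$$

On the gasket, [MW1] gives the exponent $0.902\ldots$, and the true exponent is $0.396\ldots$. The value $\alpha/(2\beta)=0.341\ldots$, which the Euclidean formula $n/(2\gamma)$ might suggest, is too small.

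**What is new.** Theorem 1 at least halves the exponent of [MW1], under weaker hypotheses. It contains the Euclidean upper bound announced in [KMPW] for bounded potentials, and it may overlap with their forthcoming extension. Theorems 2 and 4 go beyond the optimality statement announced there in three ways:

- they reach the endpoint, with no loss in the exponent;
- they do so for exit times from open sets, with no potential;
- they hold on non-Euclidean spaces, including fractals.

We do not prove a lower bound for $\gamma=2$, nor a lower bound with $W=0$ for general spaces with non-polar points.

**Methods.** The upper bound uses Davies's weight method [D], as does [V]. We apply it in discrete time (compare [HS]), with polynomial weights. For the lower bound, a fixed point argument tunes finitely many obstacles until the ground state dominates a prescribed profile. The profile is chosen so that a canonical path argument, in the style of [DSt], gives fast transport. Imitating a potential by small holes is a classical idea from homogenization [CM].

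### Elementary properties of $q_r$

By (VD), $q_r(x,y)\asymp q_r(y,x)$. Also $q_r(x,y)$ changes by a bounded factor if $x$ and $y$ move by $O(r)$, or if $r$ changes by a bounded factor. Summing over dyadic annuli gives
$$\int_{d(x,y)\ge\rho}q_r(x,y)\,d\mu(y)\le C(1+\rho/r)^{-\gamma},\qquad\rho\ge0. \tag{1}$$
Every $z$ is at distance at least $d(x,y)/2$ from $x$ or from $y$. Hence (1) gives
$$\int q_r(x,z)q_r(z,y)\,d\mu(z)\le Cq_r(x,y). \tag{2}$$
Unmarked norms and inner products are those of $L^2(\mu)$.

## 2. Proof of Theorem 1

**Step 1: the exceptional set.** There is a properly exceptional set $\mathcal N$ such that
$$\mathbb P_x(X_u\in dy)\le Cq_{\mathcal R(u)}(x,y)\,\mu(dy)\qquad(x\notin\mathcal N,\ u\in\mathbb Q_{>0}). \tag{3}$$
Indeed, for $0\le f\in C_c(M)$ the function $\mathbb E_xf(X_u)$ is quasi-continuous. On $B(z,\mathcal R(u))$ it is bounded a.e., hence quasi-everywhere, by the constant $C\int q_{\mathcal R(u)}(z,y)f(y)d\mu(y)$. Let $u,z,f$ range over countable dense families. The union of the resulting sets of capacity zero lies in a properly exceptional set. (See [FOT, §§2.1, 4.1, 4.2] for these facts.) This proves (3).

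Fix $D$, $W$, $o\in D\setminus\mathcal N$ and $t$. Since $\Theta\ge1$, we may assume $\lambda t\ge1$. Put
$$T=1+\lambda t,\quad \ell=\ell(T),\quad r=\mathcal R(1/\lambda),\quad R=\ell r,\quad |y|=d(o,y).$$
The operator $K=eP^{D,W}_{1/\lambda}$, extended by zero off $D$, is a self-adjoint contraction. It has a symmetric kernel $k$ with $0\le k\le ep_{1/\lambda}\le Cq_r$. By (1) and the definition of $\ell$,
$$\int q_r(x,y)\min\Big(1,\frac{d(x,y)^2}{R^2}\Big)d\mu(y)\le\frac C{\ell^2}\int_0^\ell\frac{u\,du}{(1+u)^\gamma}\le\frac CT,\qquad \ell^{-\gamma}\le\frac1T. \tag{4}$$

**Step 2: a weight.** Define $w>0$ by
$$w(y)^{-2}=\sum_{j\ge0}\frac{2^{-j\gamma}}{V(o,2^jR)}\Big(1+\frac{|y|}{2^jR}\Big)^{-\alpha-1}.$$
Then
$$\|w^{-1}\|\le C,\qquad q_R(o,y)\le Cw(y)^{-2},\qquad 1\le\frac{w(x)}{w(y)}\le\Big(\frac{R+|x|}{R+|y|}\Big)^{\frac{\alpha+1}2}\ \text{ if }|y|\le|x|. \tag{5}$$
The first bound follows from (VD) by integrating each term. For the second, keep only the term with $2^jR\le R+|y|<2^{j+1}R$. The third follows by comparing the two series term by term.

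**Step 3: the conjugated operator.** Let $\widetilde K$ have kernel $k(x,y)w(x)/w(y)$, and put $\chi(x,y)=\cosh\big(\log\frac{w(x)}{w(y)}\big)-1$. For $f\ge0$, symmetry gives
$$\langle\widetilde Kf,f\rangle=\langle Kf,f\rangle+\iint k(x,y)\chi(x,y)f(x)f(y)\,d\mu\,d\mu .$$
We split the double integral into two parts.

Suppose $\frac14\le\frac{R+|x|}{R+|y|}\le4$. Then (5) gives $\chi\le C\min(1,d(x,y)^2/R^2)$. By (4) and $2f(x)f(y)\le f(x)^2+f(y)^2$, these pairs contribute at most $CT^{-1}\|f\|^2$.

For the remaining pairs we may assume by symmetry that $R+|x|>4(R+|y|)$. Then $|x|>3R$ and $d(x,y)\ge\frac34|x|$. By (VD) and (5),
$$k(x,y)\le C\ell^{-\gamma}q_R(o,x)\le CT^{-1}w(x)^{-2}.$$
Since $\chi\le w(x)/w(y)$, we get $k\chi\le CT^{-1}w(x)^{-1}w(y)^{-1}$. These pairs contribute at most $CT^{-1}\langle w^{-1},f\rangle^2\le CT^{-1}\|f\|^2$.

Thus $\langle\widetilde Kf,f\rangle\le(1+C/T)\|f\|^2$ for $f\ge0$. The operator $\widetilde K$ is bounded, because $\langle\widetilde Kf,h\rangle\le\langle\widetilde K(f+h),f+h\rangle$ for $f,h\ge0$. For complex $f$ we have $|\langle\widetilde Kf,f\rangle|\le\langle\widetilde K|f|,|f|\rangle$. So the numerical radius $\omega(\widetilde K)=\sup_{\|f\|=1}|\langle\widetilde Kf,f\rangle|$ is at most $1+C/T$.

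Every bounded operator $A$ on a complex Hilbert space satisfies $\|A\|\le2\omega(A)$ and Berger's power inequality $\omega(A^n)\le\omega(A)^n$ [P]. Therefore
$$\|\widetilde K^n\|\le C\qquad(0\le n\le T). \tag{6}$$

**Step 4: conclusion.** Take a rational $u\in[1/(2\lambda),1/\lambda]$ and $n=\lfloor\lambda t\rfloor-1$, so that $u+n/\lambda\le t$. By the Markov property, (3), (5) and (6),
$$P_t^{D,W}1(o)\le Ce^{-n}\langle q_r(o,\cdot),K^n1\rangle=Ce^{-n}\big\langle\widetilde K^n\big(wq_r(o,\cdot)\big),w^{-1}\big\rangle\le Ce^{-\lambda t}\|wq_r(o,\cdot)\|.$$
Finally, (5) and (1) give
$$\|wq_r(o,\cdot)\|^2\le C\sup_y\frac{q_r(o,y)}{q_R(o,y)}\le C\sup_{\rho\ge0}\frac{V(o,R+\rho)}{V(o,r+\rho)}\le C\frac{V(o,R)}{V(o,r)}.$$
For the last inequality, treat $\rho\le R$ and $\rho>R$ separately. This proves the first assertion. The second follows by taking $\gamma=3$ and using (VD). ∎

## 3. A criterion for the lower bound

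In this section $M$ is geodesic, (VD) and (U$_\gamma$) hold with $\gamma\ne2$, and $q=q_1$.

Fix $\delta\in(0,\frac12]$ and a set of *sites* $\mathcal X\ni o$. Assume that the balls $B(v,1)$, $v\in\mathcal X$, cover $M$, and that the *cores* $G_v=B(v,\delta)$ are disjoint. Write
$$\mathcal X_\rho=\mathcal X\cap B(o,\rho),\qquad\mu_v=\mu(G_v),\qquad f_v=\mu_v^{-1}\int_{G_v}f\,d\mu.$$
Write $u\sim v$ if $d(u,v)\le3$, allowing $u=v$. In that case $q(u,v)\asymp\mu_u^{-1}\asymp\mu_v^{-1}$.

Any two sites $u,v$ are joined by a self-avoiding $\sim$-chain with at most $\lceil d(u,v)\rceil$ steps, lying within distance $1$ of a geodesic. To construct it, subdivide the geodesic, move each division point to a nearby site, and erase loops.

Let $R=2^J$ with $J\ge0$ an integer, let $L\ge1$, and let $N\ge R+L+2$. Put $\Omega=B(o,N)$ and $\mathcal V=\mathcal X_{N+1}$, a finite set. Suppose that each $s\in[0,1]^{\mathcal V}$ determines a pair $(D_s,W_s)$ with $D_s\subset\Omega$. Denote its semigroup, form and spectral bottom by $P^s_t$, $\mathcal E_s$ and $\lambda_s$. The number $s_v$ measures the strength of killing near $v$.

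**Proposition 5.** Suppose there are constants $0<\lambda_*<\lambda_+$ and $A,c_1>0$ such that the following hold for all $s$.

- **(a)** The map $s\mapsto P_2^s$ is continuous in the operator norm of $L^2(\Omega)$.
- **(b)** $\lambda_+\|f\|^2\le\mathcal E_s(f)+A\sum_{v:\,s_v<1}\mu_vf_v^2$ for all $f\in\mathcal F(D_s)$.
- **(c)** If $v\in\mathcal X_{R+1}$ and $s_u=0$ for all sites $u$ with $d(u,v)\le L$, then $\lambda_s<\lambda_*$.
- **(d)** If $u,v\in\mathcal X_{R+L+2}$, $u\sim v$ and $x\in G_u$, then $P_2^s(x,dy)\ge c_1q(u,v)\mu(dy)$ on $G_v$. If $\gamma<2$, this holds without the restriction $u\sim v$.

Then some $s$ satisfies $\lambda_s=\lambda_*$ and
$$P_t^s1(x)\ge c\Big(\frac{V(o,R)}{V(o,1)}\Big)^{1/2}e^{-\lambda_*t}\qquad(x\in G_o,\ t\ge CR^{\gamma\wedge2}).$$
Here $c,C$ may depend on $\delta,L,\lambda_*,\lambda_+,A,c_1$, but not on $o,R,N$.

*Proof.* **Step 1: a target profile.** For $0\le i\le J$ let $\pi^i$ be the probability vector on $\mathcal X_{2^i}$ proportional to $(\mu_v)$. By covering and doubling, $\pi^i_v\asymp\mu_v/V(o,2^i)$ there. Let $\pi^{-1}$ be the unit mass at $o$.

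If $\gamma>2$, choose for each $v\in\mathcal X_R$ a self-avoiding chain $\Gamma_v\subset\mathcal X_{R+1}$ from $o$ to $v$ with at most $R$ steps. Set
$$j_u=\sum_{v:\,u\in\Gamma_v}\pi^J_v,\qquad m=\pi^{-1}+\pi^J+j/R .$$
Note that $\sum_u j_u\le R+1$. If $\gamma<2$, set
$$m=\pi^{-1}+\sum_{i=0}^J2^{(i-J)\gamma/2}\pi^i .$$
In both cases $m$ is supported in $\mathcal X_{R+1}$, and $m_o\ge1$, $m\ge\pi^J$, $\sum_vm_v\le C$.

**Step 2: tuning the ground state.** We find $s$ with $\lambda_s=\lambda_*$, and a ground state $\phi\ge0$ with $\|\phi\|=1$, such that
$$\phi^2\ge c\,m_v/\mu_v\quad\text{a.e. on }G_v,\qquad v\in\mathcal X_{R+1}. \tag{7}$$

Put $\bar m_u=\sum_{v:\,d(u,v)\le L}m_v$. By doubling, $\sum_u\bar m_u\le C_1$. Fix $\theta_0\in(0,1)$ with $AC_1\theta_0<\lambda_+-\lambda_*$.

By (U$_\gamma$), $P_2^s$ is Hilbert–Schmidt on $L^2(\Omega)$. By (d), $\|P_2^s\|\ge c$. So $\lambda_s=-\frac12\log\|P_2^s\|$ is continuous in $s$.

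For $\varepsilon>0$, the operator $P_2^s+\varepsilon\langle\cdot,1_\Omega\rangle1_\Omega$ is compact and self-adjoint with a strictly positive kernel. Its top eigenvalue is therefore simple, and by (a) its positive normalized eigenfunction $\phi^{s,\varepsilon}$ is continuous in $s$. Consider the map
$$s_u\mapsto s_u+\mu_u(\phi_u^{s,\varepsilon})^2-\theta\bar m_u,\qquad\theta\mapsto\theta+\lambda_s-\lambda_*,$$
followed by coordinatewise projection onto $[0,1]^{\mathcal V}\times[\theta_0,2]$. By Brouwer's theorem it has a fixed point in this box.

Let $\varepsilon\to0$ along a sequence for which the fixed points converge to some $(s,\theta)$. By (a), the eigenvalue equation and the compactness of $P_2^s$, a subsequence of the eigenfunctions converges in $L^2$. The limit is a normalized ground state $\phi\ge0$ for $s$. The fixed point equations pass to the limit and give
$$s_u<1\Rightarrow\mu_u\phi_u^2\le\theta\bar m_u,\qquad s_u>0\Rightarrow\mu_u\phi_u^2\ge\theta\bar m_u, \tag{8}$$
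$$\theta<2\Rightarrow\lambda_s\le\lambda_*,\qquad\theta>\theta_0\Rightarrow\lambda_s\ge\lambda_*. \tag{9}$$

If $\theta=\theta_0$, then (b) and (8) give $\lambda_+\le\lambda_s+AC_1\theta_0$. So $\lambda_s>\lambda_*$, contradicting (9).

If $\theta=2$, then $\theta\bar m_u\ge2>\mu_u\phi_u^2$ whenever $d(u,o)\le L$. By (8) all these $s_u$ vanish. So $\lambda_s<\lambda_*$ by (c), again contradicting (9).

Hence $\theta_0<\theta<2$ and $\lambda_s=\lambda_*$.

Now let $v\in\mathcal X_{R+1}$. By (c), some $u$ with $d(u,v)\le L$ has $s_u>0$. By (8), $\mu_u\phi_u^2\ge\theta_0m_v$. For $u'\sim u''$ in $\mathcal X_{R+L+2}$, condition (d) gives $\phi\ge P_2^s\phi\ge c\phi_{u'}$ a.e. on $G_{u''}$. Iterating this along a chain from $u$ to $v$, at most $L+1$ times, proves (7).

**Step 3: an energy estimate.** The operators $S_t=e^{\lambda_*t}P_t^s$ are positivity preserving self-adjoint contractions that fix $\phi$. Let $\xi=1_{G_o}/(\mu_o\phi)$. By (7),
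$$\langle\xi,\phi\rangle=1,\qquad0\le\xi\le C\mu_o^{-1/2}1_{G_o},\qquad\xi\le C\phi .$$
So $f=S_t\xi$ can be written as $f=\phi\psi$ with $0\le\psi\le C$. Moreover,
$$\psi_o=\langle S_t\xi,\xi\rangle=\|S_{t/2}\xi\|^2\ge\langle S_{t/2}\xi,\phi\rangle^2=1. \tag{10}$$

The spectral theorem gives
$$\langle f-S_2f,f\rangle\le\|\xi\|^2\sup_{a\ge0}e^{-2ta}(1-e^{-2a})\le C/t.$$
On the other hand, let $\kappa$ be the kernel of $S_2$. Since $S_2\phi=\phi$,
$$\langle f-S_2f,f\rangle=\frac12\iint(\psi(x)-\psi(y))^2\kappa(x,y)\phi(x)\phi(y)\,d\mu\,d\mu .$$
Using (d), (7) and Jensen's inequality, we obtain
$$\sum_{u,v}q(u,v)\sqrt{\mu_u\mu_vm_um_v}\,(\psi_u-\psi_v)^2\le C/t, \tag{11}$$
where the sum runs over the pairs covered by (d).

**Step 4: transport.** Write $\pi^i(\psi)=\sum_v\pi_v^i\psi_v$. We claim that
$$|\psi_o-\pi^J(\psi)|^2\le CR^{\gamma\wedge2}/t. \tag{12}$$

Let $\gamma>2$. The chains $\Gamma_v$ that use a given step $\{u,u'\}$ have total $\pi^J$-weight at most $\min(j_u,j_{u'})\le R\sqrt{m_um_{u'}}$. By Cauchy–Schwarz and (11),
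$$|\psi_o-\pi^J(\psi)|^2\le R\sum_v\pi_v^J\sum_{\text{steps }\{u,u'\}\text{ of }\Gamma_v}(\psi_u-\psi_{u'})^2\le R^2\sum_{u\sim u'}\sqrt{m_um_{u'}}\,(\psi_u-\psi_{u'})^2\le\frac{CR^2}t .$$

Let $\gamma<2$ and $0\le i\le J$. For $u,v\in\mathcal X_{2^i}$ we have $q(u,v)\ge c2^{-i\gamma}/V(o,2^i)$. Hence
$$q(u,v)\sqrt{\mu_u\mu_vm_um_v}\ge c\,2^{-i\gamma}\,2^{(i-J)\gamma/2}\,\pi_u^{i-1}\pi_v^i .$$
By (11) and Jensen's inequality, $|\pi^{i-1}(\psi)-\pi^i(\psi)|\le C2^{(i+J)\gamma/4}t^{-1/2}$. Summing over $i$ proves (12).

**Step 5: conclusion.** For $t\ge CR^{\gamma\wedge2}$, (10) and (12) give $\pi^J(\psi)\ge\frac12$. By (7) and $m\ge\pi^J$, we have $\phi\ge cV(o,R)^{-1/2}$ on the cores of $\mathcal X_R$. Thus
$$c\,V(o,R)^{1/2}\le\int\phi\psi\,d\mu=\langle\xi,S_t1\rangle\le C\mu_o^{1/2}(S_t1)_o .$$
By (d), $S_{t+2}1(x)\ge c(S_t1)_o$ for every $x\in G_o$. Since $\mu_o\le V(o,1)$, the proposition follows. ∎

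We will verify (a) with the following lemma.

**Lemma 6.** Suppose $W_s=0$, and $s\mapsto\tau_{D_s}\wedge3$ is continuous in $\mathbb P_x$-probability for a.e. $x\in\Omega$. Then (a) holds.

*Proof.* The function $t\mapsto\langle P_t^s1_\Omega,1_\Omega\rangle$ is continuous, so $\mathbb P_x(\tau_{D_s}=2)=0$ for a.e. $x$. Let $s^n\to s$. Let $e_n(x)$ be the $\mathbb P_x$-probability that exactly one of $\tau_{D_{s^n}}$ and $\tau_{D_s}$ exceeds $2$. Then $e_n\to0$ a.e. By Cauchy–Schwarz,
$$|P_2^{s^n}f(x)-P_2^sf(x)|^2\le e_n(x)\,\mathbb E_x[f(X_2)^2]\le \frac{Ce_n(x)}{V(x,1)}\|f\|^2.$$
Integrate over $\Omega$ and use dominated convergence. ∎

## 4. Proofs of Theorem 2 and Corollary 3

Multiplying time or distance by a constant, and changing $F$ accordingly, does not change the structural constants. We first work in units where $c_0\mathcal R(1)=4$. For $1\le t\le2$, (H) then gives
$$p_t\le Cq,\qquad p_t(x,y)\ge cq(x,y)\ \text{ if }d(x,y)\le4\text{ or }\gamma<2. \tag{13}$$
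Let $\mathcal X$ be a maximal $1$-separated set containing $o$, and let $\delta=\frac18$.

### 4.1 Three standard estimates

If $X$ leaves $B(x,\rho)$ at a time $\tau\le t$, then $d(x,X_t)\ge\rho/2$ or $d(X_\tau,X_t)\ge\rho/2$. Conservativeness, (1) and the strong Markov property therefore give
$$\mathbb P_x(\tau_{B(x,\rho)}\le t)\le C(\mathcal R(t)/\rho)^\gamma. \tag{14}$$

Let $B=B(x,\rho)$ with $\rho\ge C\mathcal R(t)$. By (14),
$$\tfrac12V(x,\rho/2)\le\langle P_t^B1_B,1_B\rangle\le e^{-\lambda(B)t}V(x,\rho).$$
So $\lambda(B)\le C/t$, and consequently
$$\sup_x\lambda(B(x,\rho))\to0\qquad(\rho\to\infty). \tag{15}$$

Finally, (13) and Jensen's inequality give
$$\int_{B(v,1)}f^2d\mu\le C\int_M\int_{G_v}(f(x)-f(y))^2p_1(x,y)\,d\mu(y)\,d\mu(x)+C\mu_vf_v^2 .$$
Sum over $v$ and use $\frac12\iint(f(x)-f(y))^2p_1\,d\mu\,d\mu\le\mathcal E(f)$. This yields
$$\|f\|^2\le C\mathcal E(f)+C\sum_{v\in\mathcal V}\mu_vf_v^2,\qquad f\in\mathcal F(\Omega). \tag{16}$$

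### 4.2 Holes, when points are polar

Fix $z\in M$. For $\epsilon>0$ let $\sigma(\epsilon)$ be the hitting time of the closed ball $\bar B(z,\epsilon)$. We use the conventions $\bar B(z,0)=\emptyset$ and $\sigma(0)=\infty$.

**Lemma 7.** If $\epsilon_n\to\epsilon\ge0$ and $x\ne z$, then $\sigma(\epsilon_n)\to\sigma(\epsilon)$ $\mathbb P_x$-almost surely.

*Proof.* It suffices to treat monotone sequences.

Let $\epsilon>0$ and $y\in\bar B(z,\epsilon)$. Since $M$ is geodesic, $B(y,a)\cap B(z,\epsilon)$ contains a ball of radius $a/2$ whenever $a\le\epsilon$. Taking $a=c_0\mathcal R(t)$ gives $\mathbb P_y(X_t\in B(z,\epsilon))\ge c$ for all small $t$. By Blumenthal's zero–one law, the process started at $y$ hits the open ball immediately. By the strong Markov property, the entrance and hitting times of the open and closed balls all agree almost surely. This settles the case $\epsilon_n\uparrow\epsilon$.

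If $\epsilon_n\downarrow\epsilon$, then $\sigma(\epsilon_n)$ increases to some $\sigma'\le\sigma(\epsilon)$. Quasi-left-continuity gives $d(z,X_{\sigma'})\le\epsilon$ on $\{\sigma'<\infty\}$. Thus $\sigma'=\sigma(\epsilon)$, where for $\epsilon=0$ we use polarity. ∎

Let $g=\int_0^\infty e^{-t}p_t\,dt$. For a compact set $H$ with hitting time $\sigma_H$, there is an equilibrium measure $\nu_H$ on $H$ such that
$$\mathbb E_xe^{-\sigma_H}=\int g(x,y)\,\nu_H(dy). \tag{17}$$
See [FOT, §§2.2, 4.2]. The identity holds for every $x$, because both sides are $1$-excessive and $X$ has a transition density.

If $d(x,y)\ge\frac18$, then $p_t(x,y)\le C\mathcal R(t)^\gamma q(x,y)$, and so $g(x,y)\le Cq(x,y)$. If $d(x,y)\le4$, then $g(x,y)\ge cq(x,y)$ by (13).

For each site $v$ choose $z_v$ with $d(v,z_v)=\frac12$. The ball $\bar B(z_v,\frac14)$ is at distance at least $\frac18$ from every core. By Lemma 7, the function $\epsilon\mapsto\mathbb E_v\exp(-\sigma_{\bar B(z_v,\epsilon)})$ is continuous and vanishes at $0$. By (13), it is at least $c$ at $\epsilon=\frac14$.

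So for each small $\eta>0$ there is $\epsilon_v\le\frac14$ such that $H_v=\bar B(z_v,\epsilon_v)$ satisfies $\mathbb E_ve^{-\sigma_{H_v}}=\eta$. By (17) and the bounds on $g$, we have $\nu_{H_v}(H_v)\asymp\eta\mu_v$, and hence
$$\mathbb E_xe^{-\sigma_{H_v}}\ge c\eta\ \ (x\in G_v),\qquad\mathbb E_xe^{-\sigma_{H_v}}\le C\eta\mu_vq(x,v)\ \ (x\text{ in any core}). \tag{18}$$
Define
$$D_s=\Omega\setminus\bigcup_{v\in\mathcal V}\bar B(z_v,s_v\epsilon_v),\qquad W_s=0 .$$
We now check the hypotheses of Proposition 5.

**(a)** This follows from Lemmas 6 and 7.

**(d)** Let $k(x,\cdot)\le p_1(x,\cdot)$ be a jointly measurable density of $P_1^s(x,\cdot)$. By symmetry, $P_2^s(x,\cdot)$ has density $k_2(x,y)=\int k(x,z)k(y,z)d\mu(z)$. Therefore
$$p_2(x,y)-k_2(x,y)\le I(x,y)+I(y,x),\qquad I(x,y):=\mathbb E_x[p_1(X_1,y);\ \tau_{D_s}\le1].$$
Let $x,y$ lie in cores of $\mathcal X_{R+L+2}$. By the strong Markov property, (13), (18), (2) and (14),
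$$\begin{aligned}I(x,y)&\le\sum_{v\in\mathcal V}\mathbb E_x\big[p_{2-\sigma_{H_v}}(X_{\sigma_{H_v}},y);\ \sigma_{H_v}\le1\big]+\frac{C\,\mathbb P_x(\tau_\Omega\le1)}{V(y,1)}\\&\le C\eta\sum_v\mu_vq(x,v)q(v,y)+\frac{C\,\mathbb P_x(\tau_\Omega\le1)}{V(y,1)}\ \le\ C\eta\,q(x,y).\end{aligned}$$
The last inequality holds once $N$ is large in terms of $R,L,\eta$, and its constant $C$ is independent of these three numbers. Fix a structural $\eta$ so small that (13) gives $k_2\ge cq$ on the required pairs. This proves (d).

**(b)** Let $U=\int_0^\infty e^{-t}P_t^s\,dt$ and $f\in\mathcal F(D_s)$. By the spectral theorem, the symmetry of $U$, and (18),
$$\mathcal E(f)\ge\|f\|^2-\langle Uf,f\rangle\ge\int f^2(1-U1)\,d\mu=\int f(x)^2\,\mathbb E_xe^{-\tau_{D_s}}\,d\mu(x)\ge c\eta\sum_{v:\,s_v=1}\mu_vf_v^2 .$$
Together with (16), this gives (b) with structural $\lambda_+$ and $A$. Set $\lambda_*=\lambda_+/2$.

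**(c)** Under the hypothesis of (c), $B(v,L-1)\subset D_s$. By (15), a sufficiently large structural $L$ gives $\lambda_s<\lambda_*$.

The constants are chosen in the order $\eta,\lambda_*,L$. Then $R$ is arbitrary, and $N$ is chosen last.

### 4.3 Potentials, in general

Take $D_s=\Omega$ and $W_s=\sum_vs_v1_{G_v}$.

Condition (a) follows from Duhamel's formula. Condition (b) follows from (16) and $\sum_{s_v=1}\mu_vf_v^2\le\int W_sf^2d\mu$. With $\lambda_*=\lambda_+/2$, condition (c) follows from (15). For (d), use $P_2^s\ge e^{-2}P_2^\Omega$ and the computation above with no holes, which does not need polarity.

### 4.4 Conclusion

In both constructions $\lambda_*$ is structural. Given $\lambda$, rescale time so that $\lambda=\lambda_*$, and then rescale distance so that $c_0\mathcal R(1)=4$. In these units $r=\mathcal R(1/\lambda_*)\asymp1$.

Let $C$ be the constant in Proposition 5. If $t\ge C$, apply the proposition with the largest $R=2^J$ such that $CR^{\gamma\wedge2}\le t$. Then $R\asymp r\ell(1+\lambda t)$, and we obtain the stated bound.

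If $t<C$, then $\Theta\asymp1$. Take $R=1$, and for $t'<C$ use that $P^s_{t'}1$ decreases in $t'$. This proves Theorem 2. ∎

*Proof of Corollary 3.* Apply Theorem 2 with $\lambda=1$ and $t=2^n$, $n\ge0$. Choose the centres so far apart that the resulting sets $D_n$ are at mutual distance at least $1$. Put $D=\bigcup D_n$ and $W=\sum W_n1_{D_n}$.

Since paths are continuous, $P_t^{D,W}$ is the direct sum of the semigroups $P_t^{D_n,W_n}$. Thus $\lambda(D,W)=1$. For $2^n\le t<2^{n+1}$, the $n$-th summand gives the lower bound on a ball. For $t<1$ the lower bound follows by monotonicity. Theorem 1 gives the upper bound. ∎

## 5. Proof of Theorem 4

On the gasket a hole cannot be shrunk away continuously, because points have positive capacity. Instead we slide a point obstacle into each of a family of rooms joined by thin corridors.

Give the unbounded gasket $M$ its geodesic metric, and let $\beta=\log5/\log2$. Write $M$ as a union of translates $Q$ of one cell of diameter less than $1$, meeting only at corners. We use the following standard facts [BP, B, K].

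1. Functions in $\mathcal F$ are continuous, and $\mathcal E=\sum_Q\mathcal E_Q$. For $x,y\in Q$ we have $|f(x)-f(y)|^2\le Cd(x,y)^{\beta-\alpha}\mathcal E_Q(f)$. The energy $\mathcal E_Q$ is lower semicontinuous under uniform convergence. For bounded open $U$, $\mathcal F(U)$ consists of the functions in $\mathcal F$ that vanish off $U$.
2. The resolvent density $g$ is continuous, and $\mathbb E_ye^{-\sigma_{\{y'\}}}=g(y,y')/g(y',y')$. By the strong Markov property, $y\mapsto\sigma_{\{y\}}$ is therefore continuous in probability.
3. Two-sided sub-Gaussian estimates hold, and so does the near-diagonal lower bound for the heat kernel killed outside a ball. Chaining that bound gives the following. If $x,y$ are joined by a path of length at most $l$ whose $\rho$-neighbourhood lies in $U$, then $p_2^U(x,y)\ge c(l,\rho)>0$. In particular, the ground state of a bounded connected open set is simple and strictly positive.

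**The room.** Choose a subcell $\Delta$ of $Q$ that is disjoint from the three sides of $Q$. Let $\Delta^\circ$ be $\Delta$ without its corners; this set is open and connected. Take a path along edges of subcells from a side of $Q$, stopped when it first meets $\Delta$, at a corner $a$. Let $b$ be another corner of $\Delta$, and let $v$ be the midpoint of $[a,b]$.

Let $\Sigma$ be the union of this path, the three sides of $Q$, and the segment $[a,v]$. It is compact, connected and nowhere dense, and $\Sigma\cap\Delta=[a,v]$.

The ground state of $\Delta^\circ$ is simple and does not vanish at $v$. We can therefore fix $\lambda_*,\lambda_+$ with
$$\lambda(\Delta^\circ)<\lambda_*<\lambda_+<\lambda(\Delta^\circ\setminus\{v\}).$$
Put $U_\epsilon=\Delta^\circ\cup\{x\in Q:d(x,\Sigma)<\epsilon\}$. We claim that for all small $\epsilon$,
$$\lambda_+\int_Qf^2d\mu\le\mathcal E_Q(f)+\epsilon^{-1}f(y)^2 \tag{19}$$
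whenever $d(y,v)\le\epsilon$ and $f$ is a function of finite energy on $Q$ that vanishes off $U_\epsilon$.

Otherwise there are counterexamples $(\epsilon_n,y_n,f_n)$ with $\epsilon_n\to0$ and $\int_Qf_n^2d\mu=1$. By fact 1 and the Arzelà–Ascoli theorem, a subsequence converges uniformly to some $f$ with
$$\int_Qf^2d\mu=1,\qquad\mathcal E_Q(f)\le\lambda_+,\qquad f(v)=0.$$
The limit vanishes on $Q\setminus(\Delta\cup\Sigma)$, which is dense in $Q\setminus\Delta^\circ$. So its extension by zero lies in $\mathcal F(\Delta^\circ\setminus\{v\})$. This contradicts the choice of $\lambda_+$ and proves (19). Fix such an $\epsilon$, smaller than $d(v,b)$.

**The moving obstacle.** As $\zeta$ runs through $[0,1]$, let $y(\zeta)$ move along $[b,v]$ from $y(0)=b$ to the point $y(1)$ at distance $\epsilon$ from $v$. Choose $\delta>0$ such that
$$B(v,\delta)\subset\Delta^\circ,\qquad 2\delta<\min\{\epsilon,\ d(\Sigma,[b,y(1)])\}.$$
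Translate this construction to every cell. Let $\mathcal X$ be the set of translates of $v$, and let $U^v,\Sigma^v,y^v$ be the corresponding copies of $U_\epsilon,\Sigma,y$. For any $o\in\mathcal X$, define
$$D_s=\Omega\cap\bigcup_{v\in\mathcal V}\big(U^v\setminus\{y^v(s_v)\}\big),\qquad W_s=0.$$
This set is open, because each $U^v$ contains the corners of its cell. We verify Proposition 5 with $\gamma=3$ and $L=1$.

**(a)** This follows from fact 2 and Lemma 6.

**(b)** Sum (19) over the cells. If $s_v=1$, take $y=y^v(1)$, where $f$ vanishes. If $s_v<1$, take $y\in G_v$ with $f(y)=f_v$; such a point exists because $G_v$ is connected.

**(c)** If $s_v=0$, then $D_s$ contains a translate of $\Delta^\circ$. So $\lambda_s\le\lambda(\Delta^\circ)<\lambda_*$.

**(d)** Sites $u\sim v$ are joined by a path of bounded length in $\bigcup_{v'}\Sigma^{v'}$. Extend it by geodesics to given points $x\in G_u$ and $y\in G_v$. By the choice of $\delta$, the $\delta$-neighbourhood of the extended path lies in $D_s$ for every $s$, provided $N-R$ is a large enough constant. Now apply fact 3.

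Proposition 5 gives, for each $R=2^J$ and each $o\in\mathcal X$, an open set $D_R\subset B(o,R+C)$ with $\lambda(D_R)=\lambda_*$ and
$$\mathbb P_x(\tau_{D_R}>t)\ge cR^{\alpha/2}e^{-\lambda_*t}\qquad(x\in G_o,\ t\ge CR^2).$$
As in the proof of Corollary 3, take the union of these sets with widely separated centres. Its spectral bottom is $\lambda_*$, and it satisfies the required lower bound. Theorem 1 gives the upper bound. ∎
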